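\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator*{\CT}{CT}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title[A short proof of the $q$-AFLT identity]
{A short proof of the AFLT $q$-Morris constant term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The AFLT $q$-Morris identity evaluates the constant term of the $q$-Morris product
multiplied by two Macdonald polynomials.
We show that, for infinitely many values of one parameter, this constant term is a finite sum
over the partitions in a rectangle, and that the evaluation symmetry turns this sum into the
dual Cauchy identity. This gives a short proof of the identity in full generality.
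The proof assumes no Selberg or Morris type evaluation, and no formula for the
specializations, norms or Pieri coefficients of Macdonald polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Write $(z)_k:=(1-z)(1-zq)\cdots(1-zq^{k-1})$, and let $\CT_x$ extract the constant term in
$x=(x_1,\dots,x_n)$. In 1988, Habsieger \cite{Habsieger} and Kadell \cite{Kadell88} established
the $q$-Selberg integral proposed by Askey \cite{Askey}, and with it a conjecture of
Morris \cite{Morris}: for nonnegative integers $a,b,c$,
\begin{equation}\label{q-Morris}
\CT_x\, \Delta(x)\prod_{i=1}^{n}\Big(\frac{x_0}{x_i}\Big)_a\Big(\frac{qx_i}{x_0}\Big)_b
=\prod_{i=0}^{n-1}\frac{(q)_{a+b+ic}(q)_{(i+1)c}}{(q)_{a+ic}(q)_{b+ic}(q)_c},
\end{equation}
where
\[
\Delta(x):=\prod_{1\leq i<j\leq n}\Big(\frac{x_i}{x_j}\Big)_c\Big(\frac{qx_j}{x_i}\Big)_c.
\]

Alba, Fateev, Litvinov and Tarnopolsky (AFLT) \cite{AFLT} found that the Selberg integral still
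has a product evaluation when two Jack polynomials are inserted, one of them with a
plethystically shifted argument. Albion, Rains and Warnaar \cite{ARW} lifted this to Macdonald
polynomials, and Zhou \cite{Zhou} put their result in constant term form.
For partitions $\lambda$ and $\mu$, let
\begin{multline*}
A_n(a,b,c,\lambda,\mu):=\CT_x\, x_0^{-|\lambda|-|\mu|}P_{\lambda}(x;q,q^c)
P_{\mu}\Big(\Big[\frac{q^{c-b-1}-q^a}{1-q^c}x_0+\sum_{i=1}^nx_i\Big];q,q^c\Big)\\
\times\Delta(x)\prod_{i=1}^{n}\Big(\frac{x_0}{x_i}\Big)_a\Big(\frac{qx_i}{x_0}\Big)_b,
\end{multline*}
in the notation of Sections~\ref{sec-notation} and~\ref{sec-Mac}.
Because of the denominator $1-q^c$, the value $c=0$ is admissible only when $\mu=0$.
The purpose of this paper is to give a short proof of the following theorem,
which is \cite[Theorem~1.1]{Zhou}.

\begin{thm}\label{thm-AFLT}
For nonnegative integers $a,b,c$ and partitions $\lambda,\mu$ as above,
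\begin{multline}\label{AFLT}
A_n(a,b,c,\lambda,\mu)\\
=(-1)^{|\lambda|}q^{\sum_{i=1}^n\binom{\lambda_i}{2}-cn(\lambda)}
P_{\lambda}\Big(\Big[\frac{1-q^{nc}}{1-q^c}\Big];q,q^c\Big)
P_{\mu}\Big(\Big[\frac{q^{c-b-1}-q^{a+nc}}{1-q^c}\Big];q,q^c\Big)\\
\times\prod_{i=1}^n\prod_{j=1}^{\ell(\mu)}
(q^{b+(n-i-j)c+\lambda_i+\mu_{j+1}+1})_{\mu_j-\mu_{j+1}}
\prod_{i=1}^n\frac{(q^{a+(i-1)c-\lambda_i+1})_{b+\lambda_i}(q)_{ic}}
{(q)_{b+(n-i)c+\lambda_i+\mu_1}(q)_c}.
\end{multline}
\end{thm}

The case $\lambda=\mu=0$ is \eqref{q-Morris}. The case $\mu=0$ goes back to Kadell
\cite{Kadell97} for $q=1$, and to Macdonald \cite[p.~374]{Mac95} and Kaneko \cite{Kaneko}
in general. The case $c=a+b+1$ is due to Kadell \cite{Kadell93} for $q=1$ and to
Warnaar \cite{Warnaar05} in general.

We know of three routes to the full theorem.
In \cite{ARW} an equivalent integral is obtained as a limit of an elliptic Selberg integral
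containing two elliptic interpolation functions.
Zhou \cite{Zhou} treats $A_n$ as a polynomial in $q^a$. For large $c$, three families of roots are
located by an extension of the Gessel--Xin method \cite{GX}, and one further value is computed by
recursion. Huang, Jiang and Zhou \cite{HJZ} have recently carried this method over to a
$q$-Baker--Forrester generalization.
The third route, the shortest and the closest to ours, is implicit in
Warnaar's paper \cite[Section~2]{Warnaar10}. There an identity for $q,t$-Littlewood--Richardson
coefficients is derived from a generalized evaluation symmetry, the skew Cauchy identity and the
$q$-binomial theorem for Macdonald polynomials. That identity yields \eqref{AFLT} once the case
$\mu=0$ is known.

Our proof has three steps.
\begin{enumerate}
\item \textbf{A finite sum.}
We define a weighted sum $S(f)$ of values of $f$ at points indexed by the partitions in an
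$n\times m$ rectangle. When $f$ is the product of the two Macdonald polynomials, the dual
Cauchy identity evaluates it.

\item \textbf{Identification with the constant term.}
At $a=-b-1-m-(n-1)c$, the constant term is a weighted sum over the same points.
The two sums vanish on a common hyperplane, so they are proportional.
Only one weight has to be calculated.

\item \textbf{Polynomiality.}
Both sides of \eqref{AFLT} are polynomials in $q^a$, and $m$ can be any sufficiently large integer.
\end{enumerate}

Apart from elementary properties, we quote two textbook facts about Macdonald polynomials:
the $q,t$-duality, of which the dual Cauchy identity is one form, and the ordinary evaluation
symmetry. In \cite[VI.6]{Mac95} the symmetry is proved on the way to the specialization
formula and the Pieri rules, which \cite{Zhou} uses and we do not.
Compared with the third route, we need no skew functions and no infinite series of Macdonald
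polynomials, and we obtain \eqref{q-Morris} and the case $\mu=0$ instead of assuming them.
All $c\geq 1$ and all lengths of $\mu$ are handled at once.

Several ingredients are borrowed. Applying the evaluation symmetry twice inside a Cauchy sum is
the idea of \cite{Warnaar10}, where the nonterminating Cauchy identity is used.
Passing to negative $a$ by polynomiality comes from \cite{GX,Zhou}.
Evaluating a constant term on a grid where $\Delta$ mostly vanishes is the technique of
Karasev and Petrov \cite{KP} and K\'arolyi and Nagy \cite{KN}; see \cite{KNPV} for its
application to \eqref{q-Morris}.
What we add is the terminating sum in Step~(1) and the dimension count in Step~(2).

Sections~\ref{sec-notation} and~\ref{sec-Mac} fix the notation and state the quoted results.
Steps~(1), (2) and~(3) occupy Sections~\ref{sec-sum}, \ref{sec-CT} and~\ref{sec-proof}.

\section{Basic notation}\label{sec-notation}

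Both sides of \eqref{AFLT} are rational in $q$, so we take $0<q<1$.
Until the last paragraph of the proof we assume $c\geq 1$, and we put $t:=q^c$.
We write $(z)_\infty:=\prod_{k\geq0}(1-zq^k)$.

A partition $\lambda$ has length $\ell(\lambda)$, size $|\lambda|$ and conjugate $\lambda'$,
and $n(\lambda):=\sum_i(i-1)\lambda_i$. We write $(m^n)$ for the sequence $(m,\dots,m)$ of
length $n$, so that $\nu\subset(m^n)$ means $\nu_1\leq m$ and $\ell(\nu)\leq n$.
Sequences are added componentwise.

Square brackets denote plethystic substitution. If $E$ is a rational expression in $q$, $t$
and some variables, then $f\mapsto f[E]$ is the algebra homomorphism on symmetric functions that
sends the power sum $p_r$ to the result of raising $q$, $t$ and each variable in $E$ to the
$r$th power. In particular, $f[x_1+\cdots+x_n]=f(x)$. If $f$ is homogeneous of degree $k$
and $s$ is a monomial, then $f[sE]=s^kf[E]$.

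\section{Macdonald polynomials}\label{sec-Mac}

We abbreviate the Macdonald polynomial $P_\lambda(\,\cdot\,;q,t)$ to $P_\lambda$, and put
$\tP_\lambda:=P_{\lambda'}(\,\cdot\,;t,q)$.

By \cite[VI, (4.7)]{Mac95}, $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus a
linear combination of the $m_\rho$ with $\rho<\lambda$ in the dominance order.
Thus $P_\lambda(x)$ is homogeneous of degree $|\lambda|$, has degree at most $\lambda_1$ in each
$x_i$, and is zero if $\ell(\lambda)>n$. The $P_\lambda(x)$ with $\ell(\lambda)\leq n$ are linearly
independent. Further \cite[VI, (4.14), (4.17)]{Mac95},
\begin{equation}\label{e-elem}
P_\lambda(x;q^{-1},t^{-1})=P_\lambda(x;q,t),\qquad
P_{\lambda+(1^n)}(x)=x_1\cdots x_nP_\lambda(x),
\end{equation}
and $P_\lambda(x;q,1)=m_\lambda(x)$.
The second relation in \eqref{e-elem} defines the Laurent polynomial $P_\lambda(x)$ for every
weakly decreasing $\lambda\in\mathbb{Z}^n$. For such $\lambda$, let
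\[
u_\lambda:=(q^{\lambda_1}t^{n-1},q^{\lambda_2}t^{n-2},\dots,q^{\lambda_n}).
\]

The \emph{duality} \cite[VI, (5.1), (5.4)]{Mac95} will be used in two forms.
For $y=(y_1,\dots,y_m)$,
\begin{equation}\label{e-dual}
P_\mu\Big[\frac{q-1}{1-t}(y_1+\cdots+y_m)\Big]=\gamma_\mu\tP_\mu(y),
\end{equation}
where $\gamma_\mu$ does not depend on $y$, and
\begin{equation}\label{e-Cauchy}
\sum_{\nu\subset(m^n)}(-1)^{|\nu|}P_\nu(x)\tP_\nu(y)=\prod_{i=1}^n\prod_{j=1}^m(1-x_iy_j).
\end{equation}

The \emph{evaluation symmetry}, due to Koornwinder \cite[VI, (6.6)]{Mac95}, states that
\begin{equation}\label{e-sym}
P_\nu(u_0)P_\lambda(u_\nu)=P_\lambda(u_0)P_\nu(u_\lambda)
\end{equation}
for partitions $\lambda,\nu$ of length at most $n$. It is an identity in independent
parameters $q,t$. Adding $(1^n)$ to $\lambda$ multiplies each side by $q^{|\nu|}t^{\binom n2}$.
Hence \eqref{e-sym} holds for every weakly decreasing $\lambda\in\mathbb{Z}^n$.

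\section{A finite sum}\label{sec-sum}

For a partition $\mu$ and a variable $z$, define
\[
F_{\mu,z}(x):=P_\mu\Big[x_1+\cdots+x_n+\frac{tz/q-1}{1-t}\Big].
\]
This is a polynomial in $x$ and $z$, symmetric in $x$.
Fix a positive integer $m$. For a partition $\nu$ with $\nu_1\leq m$, let
\[
v_\nu:=(qt^{-\nu'_1},q^2t^{-\nu'_2},\dots,q^mt^{-\nu'_m}),
\]
and for a symmetric Laurent polynomial $f(x)$, let
\[
S(f):=\sum_{\nu\subset(m^n)}s_\nu f(u_\nu),\qquad
s_\nu:=(-1)^{|\nu|}P_\nu(u_0)\tP_\nu(v_0).
\]

\begin{prop}\label{prop-sum}
Let $z=q^{m+1}t^{n-1}$. If $\lambda\in\mathbb{Z}^n$ is weakly decreasing and $\mu$ is a partition
with $\mu_1\leq m$, then
\begin{equation}\label{e-sum}
S(P_\lambda F_{\mu,z})=P_\lambda(u_0)F_{\mu,z}(u_0)
\prod_{i=1}^n\prod_{j=1}^m\big(1-q^{\lambda_i+j}t^{n-i-\mu'_j}\big).
\end{equation}
\end{prop}

\begin{proof}
For $\nu\subset(m^n)$ and independent $q,t$, we have
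\begin{equation}\label{e-rowcol}
\sum_{i=1}^nq^{\nu_i}t^{n-i}+\frac{q^mt^n-1}{1-t}
=\frac{q-1}{1-t}\sum_{j=1}^mq^{j-1}t^{n-\nu'_j}
\end{equation}
(compare \cite[Lemma~8.2]{Zhou}). Indeed, both sides equal $t^n(q^m-1)/(1-t)$ when $\nu=0$,
and both increase by $(q-1)q^{j-1}t^{n-i}$ when a square is added to $\nu$ in row $i$ and
column $j$. By \eqref{e-rowcol} and \eqref{e-dual},
\begin{equation}\label{e-F}
F_{\mu,z}(u_\nu)=\gamma_\mu\,(t^n/q)^{|\mu|}\,\tP_\mu(v_\nu).
\end{equation}

Next apply \eqref{e-sym} to $\mu'$ and $\nu'$, in $m$ variables and with parameters
$(t^{-1},q^{-1})$. The evaluation points are then $q^{-m}v_0$, $q^{-m}v_\mu$ and $q^{-m}v_\nu$.
By \eqref{e-elem} and homogeneity, we get
$\tP_\nu(v_0)\tP_\mu(v_\nu)=\tP_\mu(v_0)\tP_\nu(v_\mu)$. With \eqref{e-F} this gives
\begin{equation}\label{e-sym2}
\tP_\nu(v_0)F_{\mu,z}(u_\nu)=F_{\mu,z}(u_0)\tP_\nu(v_\mu).
\end{equation}
Multiply \eqref{e-sym} by \eqref{e-sym2} and by $(-1)^{|\nu|}$, and sum over $\nu$. The result is
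\[
S(P_\lambda F_{\mu,z})=P_\lambda(u_0)F_{\mu,z}(u_0)
\sum_{\nu\subset(m^n)}(-1)^{|\nu|}P_\nu(u_\lambda)\tP_\nu(v_\mu),
\]
and \eqref{e-Cauchy} evaluates the last sum.
\end{proof}

\section{The constant term as a finite sum}\label{sec-CT}

For a symmetric Laurent polynomial $f(x)$, define
\begin{equation}\label{e-L}
L_z(f):=\CT_x\, f(x)\Delta(x)\prod_{i=1}^n\frac{(z/x_i)_\infty}{(1/x_i)_\infty},
\quad\text{where}\quad
\frac{(z/x_i)_\infty}{(1/x_i)_\infty}=\sum_{k\geq0}\frac{(z)_k}{(q)_k}\,x_i^{-k}
\end{equation}
by the $q$-binomial theorem. Only finitely many terms contribute, so $L_z(f)$ is a polynomial
in $z$. To compare $L_z$ with $S$ we need an interpolation lemma. Its proof is an induction of
the kind used by Knop and Sahi \cite{KS}.

\begin{lem}\label{lem-interp}
Let $n,m\geq 0$, and let $f(x_1,\dots,x_n)$ be a symmetric polynomial of degree at most $m$ in each
variable. If $f(u_\nu)=0$ for all $\nu\subset(m^n)$, then $f=0$.
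\end{lem}

\begin{proof}
We use induction on $n+m$. If $n=0$ or $m=0$, then $f$ is constant and the claim is clear.
Otherwise, the partitions with $\nu_n=0$ show that $f(tx_1,\dots,tx_{n-1},1)$ satisfies the
hypothesis for $(n-1,m)$, so it is zero. Hence $f=g\prod_{i=1}^n(x_i-1)$, where $g$ is symmetric
and has degree at most $m-1$ in each variable. If $\nu_n\geq1$, then $u_\nu=qu_{\nu-(1^n)}$ has no
coordinate equal to $1$. So $g(qx)$ satisfies the hypothesis for $(n,m-1)$, and $g=0$.
\end{proof}

\begin{prop}\label{prop-CT}
Let $z=q^{m+1}t^{n-1}$. For every symmetric polynomial $f(x)$,
\[
L_z(f)=S(f)\prod_{i=1}^n\frac{(q)_{ic}}{(q)_c(q)_{m+(n-i)c}}.
\]
\end{prop}

\begin{proof}
Put $d:=m+(n-1)c$. Then $z=q^{d+1}$, and the product in \eqref{e-L} is
$\prod_i1/(1/x_i)_{d+1}$. If $g(y)$ is a Laurent polynomial in one variable with all exponents at
least $-d$, then, expanding in powers of $1/y$,
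\begin{equation}\label{e-res}
\CT_y\frac{g(y)}{(1/y)_{d+1}}=\sum_{k=0}^d\frac{g(q^k)}{(q^{-k})_k(q)_{d-k}}.
\end{equation}
Indeed, the left side is the coefficient of $1/y$ in the expansion at infinity of
$y^dg(y)/\prod_{k=0}^d(y-q^k)$, and the right side is the sum of the residues of this rational
function at its finite poles.

Let $f$ be a symmetric Laurent polynomial with all exponents at least $-m$.
All exponents in $\Delta$ are at least $-(n-1)c$, so \eqref{e-res} applies to $f\Delta$ in each
variable:
\begin{equation}\label{e-grid}
L_z(f)=\sum_{k_1,\dots,k_n=0}^d
\frac{(f\Delta)(q^{k_1},\dots,q^{k_n})}{\prod_{j=1}^n(q^{-k_j})_{k_j}(q)_{d-k_j}}.
\end{equation}
From the definition of $\Delta$,
\begin{equation}\label{e-zero}
\Delta(q^{k_1},\dots,q^{k_n})=0\quad\text{if $-c<k_i-k_j\leq c$ for some $i<j$.}
\end{equation}
So in a nonzero term of \eqref{e-grid} any two of the $k_i$ differ by at least $c$. This means
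that $(q^{k_1},\dots,q^{k_n})$ is a permutation of $u_\nu$ for some $\nu\subset(m^n)$.
Collecting terms, we get
\[
L_z(f)=\sum_{\nu\subset(m^n)}w_\nu f(u_\nu)
\]
with real weights $w_\nu$ independent of $f$.

Let $N$ be the number of partitions contained in $(m^n)$. By \eqref{e-elem} and
Lemma~\ref{lem-interp}, the $N$ vectors
\[
\big(P_{\rho-(m^n)}(u_\nu)\big)_{\nu\subset(m^n)}\in\mathbb{R}^N,\qquad \rho\subset(m^n),
\]
are linearly independent. Let $\rho\neq(m^n)$ and $\lambda:=\rho-(m^n)$, so that
$-m\leq\lambda_n\leq-1$. Then $L_z(P_\lambda)=0$, because $P_\lambda\Delta$ is homogeneous of negative
degree and the series in \eqref{e-L} contain no positive powers.
Also $S(P_\lambda)=0$, because for $\mu=0$ the factor with $(i,j)=(n,-\lambda_n)$ in \eqref{e-sum}
vanishes. Thus $(w_\nu)$ and $(s_\nu)$ are orthogonal to the same $N-1$ independent vectors.
Since $s_0=1$, it follows that $w_\nu=w_0s_\nu$ for all $\nu$.

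It remains to find $w_0$, which collects the permutations of $(0,c,\dots,(n-1)c)$ in
\eqref{e-grid}. By \eqref{e-zero}, a permutation contributes nothing if some $(r+1)c$ precedes
$rc$. This leaves only $k_j=(j-1)c$, and so
\[
w_0=\prod_{j=1}^n\frac{\prod_{i=1}^{j-1}(t^{i-j})_c(qt^{j-i})_c}
{(t^{1-j})_{(j-1)c}\,(q)_{m+(n-j)c}}
=\prod_{j=1}^n\frac{(q)_{jc}}{(q)_c(q)_{m+(n-j)c}}.
\]
Here we used $\prod_{i=1}^{j-1}(t^{i-j})_c=(t^{1-j})_{(j-1)c}$ and
$\prod_{i=1}^{j-1}(qt^{j-i})_c=(q)_{jc}/(q)_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm-AFLT}}\label{sec-proof}

If $\ell(\lambda)>n$, both sides of \eqref{AFLT} are zero. Assume $\ell(\lambda)\leq n$ and put
$\kappa:=\lambda+(b^n)$. We claim that for all $z$,
\begin{multline}\label{e-z}
L_z(P_\kappa F_{\mu,z})=P_\kappa(u_0)F_{\mu,z}(u_0)
\prod_{i=1}^n\frac{(zt^{1-i})_{\kappa_i}(q)_{ic}}{(q)_{\kappa_i+\mu_1+(n-i)c}(q)_c}\\
\times\prod_{i=1}^n\prod_{r=1}^{\ell(\mu)}
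(q^{\kappa_i+\mu_{r+1}+1}t^{n-i-r})_{\mu_r-\mu_{r+1}}.
\end{multline}
Both sides are polynomials in $z$, so it is enough to take $z=q^{m+1}t^{n-1}$ with $m>\mu_1$.
For these values, Propositions~\ref{prop-sum} and~\ref{prop-CT} give
\[
L_z(P_\kappa F_{\mu,z})=P_\kappa(u_0)F_{\mu,z}(u_0)
\prod_{i=1}^n\bigg(\frac{(q)_{ic}}{(q)_c(q)_{m+(n-i)c}}
\prod_{j=1}^m\big(1-q^{\kappa_i+j}t^{n-i-\mu'_j}\big)\bigg).
\]
For $r\geq1$ we have $\mu'_j=r$ exactly when $\mu_{r+1}<j\leq\mu_r$. So the factors with
$j\leq\mu_1$ form the double product in \eqref{e-z}. For fixed $i$, the factors with $j>\mu_1$
have product
\[
\frac{(q)_{\kappa_i+m+(n-i)c}}{(q)_{\kappa_i+\mu_1+(n-i)c}}
=\frac{(q)_{m+(n-i)c}\,(zt^{1-i})_{\kappa_i}}{(q)_{\kappa_i+\mu_1+(n-i)c}}.
\]
This proves \eqref{e-z}.

We now check that \eqref{AFLT} is the case $z=q^{-a-b}$ of \eqref{e-z}.
In the definition of $A_n$, set $x_0=1$ and replace each $x_i$ by $q^ax_i$. Neither step changes
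the constant term. Since
\[
(q^{-a}/x_i)_a(q^{a+1}x_i)_b
=(-x_i)^bq^{ab+\binom{b+1}{2}}\frac{(z/x_i)_\infty}{(1/x_i)_\infty},
\]
homogeneity and \eqref{e-elem} give
\[
A_n(a,b,c,\lambda,\mu)=(-1)^{nb}q^{a|\kappa|+a|\mu|+n\binom{b+1}{2}}L_z(P_\kappa F_{\mu,z}).
\]
Insert \eqref{e-z}. The two Macdonald polynomials become
\[
P_\kappa(u_0)=P_\lambda\Big[\frac{1-t^n}{1-t}\Big]\prod_{i=1}^nt^{(i-1)b},\qquad
q^{a|\mu|}F_{\mu,z}(u_0)=P_\mu\Big[\frac{q^{c-b-1}-q^{a+nc}}{1-q^c}\Big].
\]
Next use $(q^{-r})_k=(-1)^kq^{\binom k2-rk}(q^{r-k+1})_k$ with $r=a+b+(i-1)c$ and $k=\kappa_i$.
As $\binom{\kappa_i}{2}-b\kappa_i+\binom{b+1}{2}=\binom{\lambda_i}{2}$, this gives
\[
(-1)^bq^{a\kappa_i+\binom{b+1}{2}}t^{(i-1)b}(zt^{1-i})_{\kappa_i}
=(-1)^{\lambda_i}q^{\binom{\lambda_i}{2}-c(i-1)\lambda_i}
(q^{a+(i-1)c-\lambda_i+1})_{b+\lambda_i}.
\]
The other factors of \eqref{e-z} appear unchanged in \eqref{AFLT}. This proves the theorem for
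$c\geq1$.

Finally, let $c=0$, so that $\mu=0$. Then $\Delta=1$ and $P_\lambda=m_\lambda$, whence
\[
A_n(a,b,0,\lambda,0)=m_\lambda(1,\dots,1)\prod_{i=1}^nA_1\big(a,b,1,(\lambda_i),0\big).
\]
Applying the case $n=c=1$ to each factor yields \eqref{AFLT}, in which $(1-t^n)/(1-t)$ is read
as the alphabet $1+t+\cdots+t^{n-1}$ at $t=1$. \qed

\end{document}
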